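\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Symmetric Word Equations with Exponents of Both Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric word $S(A,B)$ is a palindromic product of real powers of two
positive definite matrices. Hillar and Johnson proved that $S(A,B)=P$ has a
positive definite solution $A$, for all positive definite $B$ and $P$, when the
exponents of $A$ have one sign. We allow both signs. The same conclusion holds
whenever one run of exponents in the first half of the word outweighs the rest
of that half. If the exponents of $A$ are arbitrary integers with an odd sum,
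there is a solution for almost every $B$ and $P$. Examples show that here
``almost every'' cannot be replaced by ``every,'' nor ``odd'' by ``nonzero.''
We obtain sharper results for $2$-by-$2$ matrices, and we determine exactly
which exponents give solvable equations when the powers of $B$ are replaced by
arbitrary invertible matrices.
\end{abstract}

\maketitle

\section{Introduction}

A {\it generalized word} in the letters $A$ and $B$ is a finite product of real
powers of them. It is {\it symmetric} if it reads the same in both directions.
We substitute positive definite (PD) complex Hermitian $n$-by-$n$ matrices for
the letters, and all powers are PD powers. Powers of $B$ at the two ends of a
symmetric word only contribute a congruence, so we omit them. A symmetric word
can then be written as
\begin{equation}\label{half}
S(A,B)=WW^*,\qquad W=A^{p_1}B^{q_1}A^{p_2}B^{q_2}\cdots A^{p_k}B^{q_k},
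\end{equation}
in which $p_1,\dots,p_k$ and $q_1,\dots,q_{k-1}$ are nonzero. We call $W$ the
{\it half} of $S$. The center of $S$ is $A^{2p_k}$ if $q_k=0$, and $B^{2q_k}$
otherwise. The {\it exponent sum} of $S$ is
\[s=2(p_1+\cdots+p_k),\]
and $S$ is {\it integral} if all exponents of $A$ in $S$ are integers.

\begin{definition}
Given PD matrices $B$ and $P$, a {\it solution} of the symmetric word equation
$S(A,B)=P$ is a PD matrix $A$ that satisfies it. The word $S$ is {\it solvable}
if there is a solution for every pair $(B,P)$. It is {\it generically solvable}
if there is one for Lebesgue almost every pair. Unless $n$ is specified, these
terms refer to every $n$.
\end{definition}

These equations came out of the study of traces of words in PD matrices
\cite{JH}. Hillar and Johnson \cite[Theorem 2.2]{HJ} proved, by a fixed point
argument, that $S$ is solvable when the $p_i$ all have the same sign. For real
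matrices and positive integer exponents, Armstrong and Hillar \cite{AH} showed
that the equation has Brouwer degree $1$, so that the number of real solutions
is generically odd. They also showed that solutions need not be unique.
Contraction arguments give existence and uniqueness for special families of
words \cite{LL,Lim}.

We know of no general existence theorem for exponents of both signs. It is
observed in \cite{HJ} that $A^{-1}BA^2BA^{-1}$ is not solvable. That word has
$s=0$, however, and if $s=0$ then $\det S(A,B)$ does not depend on $A$. One is
led to ask whether $s\neq0$ is the only condition needed. This is what happens
in the unitary group, where Gerstenhaber and Rothaus \cite{GR} proved that every
equation with nonzero exponent sum has a solution. We show that the answer for
PD matrices is no, but that the sign hypothesis can be greatly weakened, and in
a generic sense removed. Section 7 settles a question left open in \cite{HJ}
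about words with invertible coefficients.

\section{Symmetric words of mixed sign}

A {\it run} of $W$ is a maximal block $p_i,\dots,p_j$ of consecutive exponents
with the same sign. Its {\it weight} is $|p_i|+\cdots+|p_j|$. A run is
{\it dominant} if its weight exceeds the total weight of the other runs.

\begin{theorem}\label{dominant}
A symmetric word whose half has a dominant run is solvable. If $B$ and $P$ are
real, there is a real solution.
\end{theorem}

The theorem of Hillar and Johnson is the case of a single run. A new case is
$A^3BA^{-1}BA^2BA^{-1}BA^3$, whose runs have weights $3,1,1$. The word
$A^{-1}BA^2BA^{-1}$ shows that a tie is not enough. Our second result puts no
condition on the signs or the sizes of the exponents.

\begin{theorem}\label{odd}
\textup{(a)} Every integral symmetric word with odd exponent sum is generically
solvable. For almost every $(B,P)$, the number of solutions is finite and odd.

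\textup{(b)} Fix $k$ and $q_1,\dots,q_{k-1}$, and let $q_k=0$. For almost every
$(p_1,\dots,p_k)\in\mathbb R^k$, the word \eqref{half} is generically solvable.
\end{theorem}

In part (a), the exceptional set of pairs $(B,P)$ can be nonempty, and it is not
enough that $s\neq0$.

\begin{theorem}\label{examples}
Let $n=2$.

\textup{(a)} The integral word with half
\[A^2BA^{-4}BA^3BA^{-1}B^{-1}A^{-2}B^{-1}A^{5/2}\]
has $s=1$. For every nonscalar $B$, there is a $P$ for which its equation has no
solution.

\textup{(b)} For every sufficiently large integer $m$, the integral word with
half
\[A^{-2}BA^5B^mA^{-4}B^{-m}A^3\]
has $s=4$, and its equation has no solution for a nonempty open set of pairs
$(B,P)$.
\end{theorem}

Replacing $A$ by a power of $A$ in (a), we see that no value of the exponent sum
guarantees solvability. For $2$-by-$2$ matrices, on the other hand, almost every
word is solvable, and we can say exactly which exponent sums guarantee generic
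solvability.

\begin{theorem}\label{two}
Let $n=2$.

\textup{(a)} If $p_1$ is not a rational linear combination of $p_2,\dots,p_k$,
then $S$ is solvable.

\textup{(b)} Let $s$ be an integer. All integral symmetric words with exponent
sum $s$ are generically solvable if and only if $s$ is not divisible by $4$.
\end{theorem}

These results stop short of a description of all solvable words in two PD
letters. In particular, we do not know whether Theorem \ref{two}(a), or the case
$s\equiv2\pmod 4$ of Theorem \ref{two}(b), holds for $n\geq3$. For invertible
coefficients, a complete description is given in Theorem \ref{iff}.

We use the spectral norm throughout. We write $f\lesssim g$ for $f=O(g)$,
$f\asymp g$ if also $g\lesssim f$, and $f\sim g$ if $f/g\to1$.

\section{Two equations with no solution}

Let $n=2$ and $s\neq0$. After scaling and a simultaneous unitary similarity, we
may assume that
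\begin{equation}\label{normal}
B=\diag(e^{-\beta},e^{\beta}),\quad \beta\geq0,\qquad P\text{ is real},\qquad
\det P=1.
\end{equation}
Every solution then has determinant $1$. If there is a solution, there is a real
one. Indeed, a diagonal unitary similarity makes $A$ real. It changes $P$ at
most in the sign of the off-diagonal entries, and similarity by $\diag(1,-1)$
restores that sign. So we write $A=RDR^{-1}$, in which
\[R=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},
\quad|\theta|\leq\frac\pi2,\qquad D=\diag(\lambda,\lambda^{-1}),\quad
\lambda\geq1.\]
With $\widetilde B=R^{-1}BR$, we have
\begin{equation}\label{Bq}
\widetilde B^q=\cosh(q\beta)\,I+\sinh(q\beta)
\begin{pmatrix}-\cos2\theta&\sin2\theta\\ \sin2\theta&\cos2\theta\end{pmatrix}.
\end{equation}
For $\beta>0$, put $y=\sinh\beta\sin2\theta$ and
\[B_l=D^l\widetilde BD^{-l}=
\begin{pmatrix}\alpha&y\lambda^{2l}\\ y\lambda^{-2l}&\delta\end{pmatrix}.\]
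Here $\alpha,\delta\in[e^{-\beta},e^\beta]$ and $\alpha\delta=1+y^2$. If
$y\neq0$, then $y$ has the sign of $\theta$.

\begin{proof}[Proof of Theorem \ref{examples}\textup{(a)}]
Fix $\beta>0$. The half of the word is $RNR^{-1}$, where
\[N=B_2VD^{1/2},\qquad V=B_{-2}(B_1B_0^{-1})B_{-2}^{-1}.\]
Multiplication gives
\[B_1B_0^{-1}=I+(1-\lambda^{-2})\,y
\begin{pmatrix}-y\lambda^2&\alpha\lambda^2\\-\delta&y\end{pmatrix},\]
and hence, with constants depending only on $\beta$,
\[V=\begin{pmatrix}1+O(y^2\lambda^6)&O(|y|\lambda^2)\\
-\alpha y^3\lambda^{10}+O(|y|^3\lambda^8+|y|)&1+O(y^2\lambda^6)\end{pmatrix}.\]
In terms of $\xi=y\lambda^{7/2}$, it follows that
\begin{align*}
N_{11}&=\lambda^{1/2}\big(\alpha(1-\xi^4)+O((\xi^2+\xi^4)/\lambda)\big),&
N_{12}&=O(|\xi|+|\xi|^3),\\
N_{21}&=-\alpha\delta\xi^3+O((|\xi|+|\xi|^3)/\lambda),&
N_{22}&=O(\lambda^{-1/2}(1+\xi^2)).
\end{align*}

We claim that there is no solution if $P_{22}=1$ and $P_{11}$ is large enough.
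Otherwise, there is a sequence of solutions with $\|N\|\to\infty$, so that
$\lambda\to\infty$, and with
\begin{equation}\label{P22}
(N_{11}\sin\theta+N_{21}\cos\theta)^2+(N_{12}\sin\theta+N_{22}\cos\theta)^2=1.
\end{equation}
We may assume that $|\xi|\to\infty$ or that $\xi$ is bounded.

If $|\xi|\to\infty$, then $N_{11}\to-\infty$ and $|N_{21}|\to\infty$. The two
terms in the first bracket of \eqref{P22} both have the sign of $-\xi$. The
modulus of that bracket is therefore at least $\min(|N_{11}|,|N_{21}|)$, a
contradiction.

If $\xi$ is bounded, then so are $N_{12}$, $N_{21}$ and $N_{22}$. Thus
$|N_{11}|\to\infty$, and \eqref{P22} forces $\theta\to0$. Hence
$\theta=O(\lambda^{-7/2})$, while $N_{11}=O(\lambda^{1/2})$ and
$\alpha\delta=1+O(\lambda^{-7})$. Now \eqref{P22} reads $\xi^6=1+O(1/\lambda)$.
This gives $N_{11}=O(\lambda^{-1/2})$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}\textup{(b)}]
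Replacing $B$ by $B^{1/m}$, we study the half
$W=A^{-2}B^{1/m}A^5BA^{-4}B^{-1}A^3$. Put $\epsilon=\sinh(\beta/m)/\sinh\beta$,
and let $P=LL^T$, where
\[L=\begin{pmatrix}h&0\\h\omega&1/h\end{pmatrix},\qquad 1<\beta<2,\quad
\epsilon^{-3/2}<h<2\epsilon^{-3/2},\quad|\omega-\epsilon|<\epsilon^2.\]
For each $m$, the pairs $(B,P)$ that have such a normal form \eqref{normal} make
up a nonempty open set. Suppose that for infinitely many $m$, one of these pairs
admits a solution. We let $m\to\infty$ along these values, so that
$\epsilon\to0$, $\epsilon h\to\infty$ and $\epsilon^2h\to0$.

Put $x=y\lambda^4$ and $\kappa=1-\lambda^{-8}$. Then $W=RGNR^{-1}$, in which
\begin{align*}
G&=D^{-2}\widetilde B^{1/m}D^2=
\begin{pmatrix}1+O(\epsilon)&O(\epsilon)\\ \epsilon x&1+O(\epsilon)\end{pmatrix},\\
N&=DB_2B_{-2}^{-1}D=
\begin{pmatrix}\lambda^2(1-\kappa x^2)&\alpha\kappa x\\
-\delta\kappa x&\lambda^{-2}(1+\kappa y^2)\end{pmatrix}.
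\end{align*}
The equation says that $RGN=LU$ with $U$ orthogonal. In particular,
$\|GN\|\sim h$.

The $(1,1)$ entry of $GN$ shows that $|N_{11}|\lesssim h+\epsilon|x|$. When $|x|$
exceeds a suitable constant, the bound $\lambda^4\gtrsim|x|$ gives
$|N_{11}|\gtrsim|x|^{5/2}$. Therefore $|x|\lesssim h^{2/5}\asymp\epsilon^{-3/5}$.
It follows that $G\to I$, that $|N_{11}|\sim h$, and that $\lambda\to\infty$.

We now compare the slopes of the first columns. The first column of $LU$ has
norm $\sim h$, so $|U_{11}|\to1$, and its slope is
\[\omega+\frac{U_{21}}{h^2U_{11}}=\epsilon+o(1/h).\]
The first column of $N$ has slope $\zeta=-\delta\kappa x/N_{11}$, and
$|\zeta|\asymp|x|/h$. That of $GN$ has slope
\[\epsilon x+\zeta+O(\epsilon^2|x|+\epsilon|\zeta|)=\epsilon x+(1+o(1))\zeta.\]
Taking arctangents preserves the form of these expressions, because
$\epsilon^3x^2h\to0$. The matrix $R$ adds $\theta$ to the angle. Since
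$|\theta|\leq\pi/2$ and the other angles tend to $0$, we obtain
\begin{equation}\label{slope}
\theta+\epsilon(x-1)+(1+o(1))\zeta=o(1/h).
\end{equation}
In particular, $\theta\to0$. We may assume that $N_{11}$ has constant sign.

If $N_{11}<0$, then $|x|>1$. The three terms on the left of \eqref{slope} all
have the sign of $x$, and $|\zeta|\gtrsim1/h$. This is impossible.

If $N_{11}>0$, then $\kappa x^2<1$ and $\lambda^2\geq N_{11}\sim h$. Hence
$|x|\leq1+O(h^{-4})$, $\theta=O(h^{-2})$ and $\zeta=O(1/h)$. Since
$\epsilon h\to\infty$, equation \eqref{slope} gives $x\to1$. But then
$\zeta\leq-c/h$ for some constant $c>0$, while
$\theta+\epsilon(x-1)\leq O(h^{-2})$. This contradicts \eqref{slope}.
\end{proof}

\section{A growth lemma and a transfer lemma}

For an invertible matrix $X$, put $\nu(X)=\max(\|X\|,\|X^{-1}\|)$. This function
is submultiplicative, and $\nu(XX^*)=\nu(X)^2$. For PD $A$, we have
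$\nu(A^p)=\nu(A)^{|p|}$ and $\log\nu(A)=\|\log A\|$.

Following \cite{HJ}, we call a matrix $C$ {\it completely invertible} if
$v^*Cv\neq0$ for all $v\neq0$. PD matrices have this property, and it passes to
inverses and adjoints. The next lemma is a quantitative form of the compression
argument used in \cite{HJ} and \cite{AH}.

\begin{lemma}\label{growth}
Let $r_1,\dots,r_m$ be nonzero and of one sign, let $r=\sum|r_i|$, and let
$\mathcal K$ be a compact set of completely invertible matrices. There is a
$c>0$ such that
\[\nu(A^{r_1}C_1A^{r_2}\cdots C_{m-1}A^{r_m})\geq c\,\nu(A)^r\]
for all PD $A$ and all $C_i\in\mathcal K$.
\end{lemma}

\begin{proof}
We may assume that the $r_i$ are positive. Call the product $T$. Suppose first
that $A$ is positive semidefinite with $\|A\|=1$, and let $\Pi$ be the orthogonal
projection onto its range. Replacing each $C_i$ by $\Pi C_i\Pi$ does not change
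$T$, and every factor is then invertible on the range of $A$. Thus $T\neq0$. By
compactness and homogeneity, $\|T\|\geq c\|A\|^r$ for all PD $A$. Since $T^{-1}$
is a product of the same kind in $A^{-1}$ and the $C_i^{-1}$, we also have
$\|T^{-1}\|\geq c\|A^{-1}\|^r$ after decreasing $c$.
\end{proof}

The second lemma will carry information from unitary matrices to PD matrices.
Recall that a subset of $\mathbb C^N$ is {\it constructible} if it is a finite
Boolean combination of zero sets of polynomials.

\begin{lemma}\label{transfer}
Let $\mathcal V$ be a finite dimensional real vector space, let
$\Phi:\mathcal V\oplus i\mathcal V\to\mathbb C^N$ be holomorphic, and let
$Z\subseteq\mathbb C^N$ be constructible. If $\Phi(iv)\in Z$ for almost every
$v\in\mathcal V$, then $\Phi(v)\in Z$ for almost every $v\in\mathcal V$.
\end{lemma}

\begin{proof}
Membership in $Z$ depends only on which of finitely many polynomials $g_l$
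vanish. An entire function that vanishes on $\mathcal V$ or on $i\mathcal V$ is
zero, and a nonzero real analytic function is nonzero almost everywhere. So each
$g_l\circ\Phi$ either vanishes identically or is nonzero almost everywhere on
both $\mathcal V$ and $i\mathcal V$. Outside null sets, then, the same $g_l$
vanish at all points of $\Phi(\mathcal V)$ and $\Phi(i\mathcal V)$.
\end{proof}

We also need the following standard facts.
\begin{enumerate}
\item Consider a system of polynomial equations over $\mathbb C$ with parameters.
The set of parameters for which there are exactly $d$ solutions is constructible
(Chevalley), and only finitely many finite values of $d$ occur (B\'ezout).

\item The critical values of a regular map between smooth irreducible complex
varieties lie in a proper algebraic subset. If the dimensions are equal, all
other fibers are finite.

\item For a smooth map between compact connected manifolds of equal dimension
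without boundary, the number of preimages of a regular value, modulo $2$, depends
only on the homotopy class of the map \cite[\S4]{Milnor}.

\item The real field with exponentiation is o-minimal \cite{Wilkie}. By cell
decomposition \cite{vdD}, a subset of $\mathbb R^N$ that is definable in it and
has empty interior is a null set.
\end{enumerate}

\section{Dominant runs and odd exponent sums give solutions}

Let $\mathcal H$ be the real vector space of Hermitian $n$-by-$n$ matrices. As in
\cite{AH}, our first proof uses the Brouwer degree.

\begin{proof}[Proof of Theorem \ref{dominant}]
Let the dominant run $p_i,\dots,p_j$ have weight $r$, and let $r'<r$ be the total
weight of the others. For $0\leq t\leq1$, put $W_t=W(A,B^t)$, and write
$W_t=W'TW''$, where $T$ is the subword from $A^{p_i}$ to $A^{p_j}$. Uniformly in
$t$, we have $\nu(W')\nu(W'')\lesssim\nu(A)^{r'}$ and, by Lemma \ref{growth},
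$\nu(T)\gtrsim\nu(A)^r$. Since $\nu(T)\leq\nu(W')\nu(W_t)\nu(W'')$, there is a
$c>0$ with
\[\nu(W_t)\geq c\,\nu(A)^{r-r'}.\]

Define $f_t:\mathcal H\to\mathcal H$ by $f_t(H)=\log S(e^H,B^t)$. Then
\[\|f_t(H)\|\geq2(r-r')\|H\|+2\log c.\]
On the boundary of a large ball, therefore, no $f_t$ takes the value $\log P$.
The degree of $f_t$ at $\log P$ on this ball is independent of $t$. Now
$f_0(H)=sH$ and $|s|\geq2(r-r')>0$, so the degree is $\pm1$. Hence $f_1$ takes
the value $\log P$. If $B$ and $P$ are real, the same argument applies in the
space of real symmetric matrices.
\end{proof}

The next proof counts the complex solutions modulo $2$ in two ways, by pairing
them under two different involutions. The count in the unitary group is the
argument of Gerstenhaber and Rothaus \cite{GR}, reduced modulo $2$.

\begin{proof}[Proof of Theorem \ref{odd}]
(a) For a complex matrix $H$, let $F_H:GL_n(\mathbb C)\to GL_n(\mathbb C)$ be
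obtained from $S$ by substituting a variable $X$ for $A$, and $e^{qH}$ for each
$B^q$. Since $S$ is integral, $F_H$ is a regular map. Consider the equation
\begin{equation}\label{complex}
F_H(X)=e^Y,\qquad X\in GL_n(\mathbb C).
\end{equation}
By fact (1), having a finite and odd number of solutions is a constructible
condition on the coefficient matrices $e^{qH}$ and on $e^Y$. These depend
holomorphically on $(H,Y)$.

Suppose first that $H\in i\mathcal H$, so that the coefficients are unitary. By
fact (2), for almost every $Y\in i\mathcal H$ the matrix $e^Y$ is a regular value
of $F_H$, and \eqref{complex} has finitely many solutions. They are permuted by
the involution $X\mapsto(X^*)^{-1}$, so their number has the same parity as the
number of unitary solutions. The restriction $F_H:U(n)\to U(n)$ also has $e^Y$ as
a regular value, since its derivative complexifies to that of $F_H$. It is
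homotopic, through the maps $F_{tH}$, to $X\mapsto X^s$. For the latter map, a
unitary matrix with distinct eigenvalues is a regular value with $|s|^n$
preimages. As $s$ is odd, fact (3) shows that \eqref{complex} has an odd number
of solutions.

By Lemma \ref{transfer}, with $\mathcal V=\mathcal H\times\mathcal H$, equation
\eqref{complex} has a finite and odd number of solutions for almost every pair of
Hermitian matrices $H,Y$. For such a pair, $B=e^H$ and $P=e^Y$ are PD. Because
$S$ is symmetric, $F_H(X^*)=F_H(X)^*$, and the solutions are permuted by
$X\mapsto X^*$. So the number of Hermitian solutions is odd.

Finally, since $s$ is odd, the center of $S$ is an odd power $A^d$. If $X$ is a
Hermitian solution, then $X^d$ is congruent to $P$. Hence $X^d$ is PD, and so is
$X$. The exponential is a diffeomorphism from $\mathcal H$ onto the PD matrices,
so this proves (a).

(b) Fix $n$, and let $\mathcal E$ be the set of $(p_1,\dots,p_k,B,P)$ for which
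there is no solution. Real powers of PD matrices are defined by diagonalization
and the scalar exponential, so $\mathcal E$ is definable in the real field with
exponentiation. The vectors
\[\frac1m\Big(m_1,\dots,m_{k-1},\frac{m_k}2\Big),\]
with $m,m_1,\dots,m_k$ nonzero integers and $m_k$ odd, are dense in
$\mathbb R^k$. For such exponents, replacing $A$ by $A^m$ gives an integral word
with odd exponent sum. By (a), $\mathcal E$ has empty interior, and by fact (4)
it is a null set. Apply Fubini's theorem, and take the union of the exceptional
sets of exponents over all $n$.
\end{proof}

\section{Two-by-two matrices}

\begin{proof}[Proof of Theorem \ref{two}\textup{(a)}]
The hypothesis implies $s\neq0$. We use the normalization \eqref{normal} and the
notation of Section 3, and consider real $A$ of determinant $1$. We first show
that $\|W\|\to\infty$ as $\lambda\to\infty$, uniformly in $\theta$.

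Let $\Gamma=\mathbb Zp_2+\cdots+\mathbb Zp_k$, and let $\mathcal R$ be the ring of
finite sums $\sum c_\gamma\lambda^\gamma$ with $c_\gamma\in\mathbb C$ and
$\gamma\in\Gamma$. As $\lambda\to\infty$, each nonzero element of $\mathcal R$ has
modulus $\asymp\lambda^\gamma$ for some $\gamma\in\Gamma$. Put $z=e^{2i\theta}$.
By \eqref{Bq}, the entries of
\[M(z)=z^k\widetilde B^{q_1}D^{p_2}\widetilde B^{q_2}\cdots
D^{p_k}\widetilde B^{q_k}\]
are polynomials in $z$ over $\mathcal R$ of degree at most $2k$. Moreover,
$\det M(z)=z^{2k}$ identically, and $\|W\|=\|D^{p_1}M(z)\|$ when $|z|=1$. Let
$Q\in\mathcal R[z]$ be the product of $z^8-1$ and the nonzero entries of $M$.

Suppose that $W$ stays bounded along a sequence $(\lambda,z)$ with
$\lambda\to\infty$ and $|z|=1$. For each term, let $z'$ be a root of $Q$ nearest
to $z$. The factor $z^8-1$ ensures that $|z'|\geq1/2$. Every root $\zeta$ of $Q$
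satisfies $|z'-\zeta|\leq2|z-\zeta|$. So the modulus of each entry of $M(z')$ is
at most $2^{2k}$ times that of the same entry of $M(z)$. Thus $D^{p_1}M(z')$ is
bounded, and its determinant is bounded away from $0$. Its first row therefore
has norm $\asymp1$. Along a subsequence, some fixed entry $\mu$ of $M$ satisfies
$|\mu(z')|\asymp\lambda^{-p_1}$.

Now $w=\mu(z')$ is a root of the resultant of $Q(z)$ and $w-\mu(z)$ with respect
to $z$. This is a nonzero polynomial $\sum c_lw^l$ over $\mathcal R$. Its nonzero
terms have moduli $\asymp\lambda^{\gamma_l-lp_1}$ with $\gamma_l\in\Gamma$. By
hypothesis, these exponents are distinct. One term then dominates all the
others, so the sum cannot vanish. This contradiction proves the claim.

Identify the real symmetric matrix
$\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$ with $a+ib$, and let
$f:\mathbb C\to\mathbb C$ be the map $H\mapsto\log S(e^H,B)$. We have shown that
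$|f|\to\infty$ at infinity. Similarity by $\diag(1,-1)$ shows that $f$ commutes
with complex conjugation. On the real axis, $f(a)=sa+\text{const}$. Along the
upper half of a large circle about $0$, the argument of $f$ therefore changes by
an odd multiple of $\pi$, and it changes by the same amount along the lower half.
The image of the circle has odd winding number about $0$, and hence about
$\log P$ if the circle is large enough. So $f$ takes the value $\log P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}\textup{(b)}]
If $s=0$, determinants rule out generic solvability. If $s=4l\neq0$, replace $A$
by $A^l$ in Theorem \ref{examples}(b). Odd $s$ is covered by Theorem \ref{odd}.

Let $s\equiv2\pmod4$. By scaling, it suffices to treat $\det B=\det P=1$. We
repeat the proof of Theorem \ref{odd}(a) in $SL_2(\mathbb C)$, with $H$ and $Y$
traceless. Now $F_H(-X)=F_H(X)$, and we count pairs $\pm X$ of solutions.

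Let $H$ and $Y$ be skew-Hermitian, with $e^Y$ a regular value. The involution
$X\mapsto(X^*)^{-1}$ fixes a pair only if $X$ is unitary, since $X^*X=-I$ is
impossible. The map $SU(2)/\{\pm I\}\to SU(2)$ induced by $F_H$ is homotopic to
the one induced by $X\mapsto X^s$. For the latter, every value other than $\pm I$
is regular and has $|s|/2$ preimages. So the number of pairs is odd.

By Lemma \ref{transfer}, the number of pairs is finite and odd for almost all
Hermitian $H$ and $Y$. Some pair is then fixed by $X\mapsto X^*$, which gives a
solution with $X^*=\pm X$. Suppose that $X=iX'$ with $X'$ Hermitian. The center of
$S$ is a power of $B$ or an even power of $A$, so $F_H(X')$ is PD. Then
$F_H(X)=i^sF_H(X')$ is negative definite, which is false. Thus $X$ is Hermitian.
Since $\det X=1$, one of $\pm X$ is PD.
\end{proof}

\section{A generalization}

We finish with equations that have arbitrary invertible coefficients:
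\begin{equation}\label{general}
WW^*=P,\qquad W=A^{p_1}C_1A^{p_2}C_2\cdots A^{p_k}C_k,\qquad p_i\neq0.
\end{equation}
Hillar and Johnson \cite[Theorem 7.1]{HJ} proved that there is a PD solution when
the $p_i$ are positive and the $C_i$ are completely invertible. They left open
whether invertibility is enough. Their theorem extends as follows.

\begin{theorem}\label{gendom}
Let the $C_l$ be invertible. Suppose that for some $i\leq j$, the exponents
$p_i,\dots,p_j$ have one sign, the matrices $C_i,\dots,C_{j-1}$ are completely
invertible, and $|p_i|+\cdots+|p_j|>\frac12\sum_l|p_l|$. Then \eqref{general} has
a PD solution for every PD matrix $P$.
\end{theorem}

\begin{proof}
Every invertible matrix is joined to $I$ by a path in $GL_n(\mathbb C)$. If $C$ is
completely invertible, its field of values is a compact convex set that misses $0$
\cite[Chapter 1]{HJ2}. So some $e^{i\phi}C$ has PD Hermitian part, and a rotation
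followed by a line segment joins $C$ to $I$ through completely invertible
matrices. Use these paths in place of $B^t$ in the proof of Theorem
\ref{dominant}.
\end{proof}

When nothing beyond invertibility is assumed, the case $i=j$ of this theorem is
the exact answer.

\begin{theorem}\label{iff}
Equation \eqref{general} has a PD solution for all $n$, all invertible $C_i$ and
all PD $P$ if and only if
\[|p_j|>\sum_{i\neq j}|p_i|\quad\text{for some }j.\]
If this condition fails, there is a counterexample with real $2$-by-$2$ matrices
$C_i$ and $P$, and with $C_k=I$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{gendom}. Suppose that the condition fails,
and let $n=2$ and $C_k=I$.

Let $k=2$, so that $p_1=\pm p_2$. If $p_1=-p_2$, determinants give a
counterexample. If $p_1=p_2$, take
$C_1=C=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$P=\diag(1,2)$, and put $X=A^{p_1}$. Then $W=XCX$ is Hermitian. If $W^2=P$, then
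$W$ commutes with $P$, so $W$ is diagonal and $\tr(WC)=0$. But $WC$ is the product
of the PD matrices $X$ and $CXC$, and it has positive trace.

Now let $k\geq3$. We take $P=I$ and find coefficients for which $W$ is never
unitary. Let $j\geq2$ be least with $\sum_{i\leq j}|p_i|\geq\frac12\sum_i|p_i|$.
Then $j<k$, and the positive numbers
\[x=\sum_{i<j}|p_i|,\qquad y=|p_j|,\qquad z=\sum_{i>j}|p_i|\]
are each at most the sum of the other two. Passing to $W^*$ and to $A^{-1}$ if
necessary, we may assume that $x\geq z$ and $p_j>0$. All our coefficients will
have determinant $\pm1$, so it suffices to consider $\det A=1$.

For such $A$, we have $A^{-1}=J\bar AJ^{-1}$, where
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Absorb the factors
$J^{\pm1}$ into the coefficients, and drop unitary factors at the ends. We may then
take $W=A_1^{|p_1|}C_1\cdots C_{k-1}A_k^{|p_k|}$, where $A_i=A$ if $p_i>0$ and
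$A_i=\bar A$ if $p_i<0$. In this form, choose
\[C_{j-1}=\begin{pmatrix}0&K\\-1/K&0\end{pmatrix},\qquad
C_j=\begin{pmatrix}0&1\\-1&1\end{pmatrix}.\]
Let $C_i=\diag(1,-1)$ if $i>j$ and $p_ip_{i+1}<0$, and let all other $C_i$ be $I$.
Suppose that for a sequence $K\to\infty$ there are matrices $A$ that make $W$
unitary.

Write $A=UDU^*$, with $D=\diag(\lambda,\lambda^{-1})$, $\lambda\geq1$ and
$U\in SU(2)$. Let $(u_1,u_2)^T$ be the first column of $U$, and put $t=|u_1u_2|$.
Set $U_i=U$ or $\bar U$ according to the sign of $p_i$, and
$C_i'=U_i^*C_iU_{i+1}$. For $E=C_{j-1}'$ and $F=C_j'$, direct computation gives,
for every choice of signs,
\begin{gather*}
|E_{11}|,\ |E_{22}|=(K+O(1/K))\,t,\qquad |u_2|^2\leq|F_{11}|\leq3|u_2|,\\
|E_{12}|=K|u_1|^2+O(1/K),\qquad|E_{21}|=K|u_2|^2+O(1/K).
\end{gather*}
The other $C_i'$ are unitary, with off-diagonal entries $O(t)$. The modulus of
their $(1,1)$ entry is $1$ or $|u_1^2+u_2^2|$ for $i<j-1$, and $1$ or
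$|u_1^2-u_2^2|$ for $i>j$.

The product $W_1ED^yFW_2$ is unitary, where
\[W_1=D^{|p_1|}C_1'\cdots C_{j-2}'D^{|p_{j-1}|},\qquad
W_2=D^{|p_{j+1}|}C_{j+1}'\cdots C_{k-1}'D^{|p_k|}.\]
We have $\|W_1\|\leq\lambda^x$ and $\|W_2\|\leq\lambda^z$. A $2$-by-$2$ matrix with
determinant of modulus $1$ has the same norm as its inverse. Hence
$K\lesssim\lambda^{x+y+z}$, so that $\lambda\to\infty$, and
\begin{gather}
\|W_1ED^y\|\lesssim\lambda^z,\qquad\|ED^yFW_2\|\leq\lambda^x,\label{n1}\\
\|W_1E\|=\|D^yFW_2\|.\label{n2}
\end{gather}
Passing to a subsequence, we assume that $U$ converges.

Suppose that $t$ has a nonzero limit. Then $|E_{11}|\asymp K$ and
$|F_{11}|\asymp1$. Note that $\lambda^{-p}D^p\to\diag(1,0)$ for $p>0$, and that at
least one of $u_1^2\pm u_2^2$ has a nonzero limit. Therefore either
$\|W_1ED^y\|\gtrsim K\lambda^{x+y}$ or $\|ED^yFW_2\|\gtrsim K\lambda^{y+z}$. Both
contradict \eqref{n1}.

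So $t\to0$. Expanding the product, we see that $|(W_1)_{11}|\sim\lambda^x$. Each
term of an off-diagonal entry of $\lambda^{-x}W_1$ contains a factor $O(t)$ and a
factor $\lambda^{-2|p_i|}$. Thus
\[W_1=\begin{pmatrix}1&0\\o(1)t&1\end{pmatrix}
\begin{pmatrix}d&0\\0&d'\end{pmatrix}
\begin{pmatrix}1&o(1)t\\0&1\end{pmatrix},\qquad |d|=|d'|^{-1}\sim\lambda^x,\]
and $W_2$ factors in the same way, with $z$ in place of $x$. Absorb the right
triangular factor of $W_1$ into $E$, and the left triangular factor of $W_2$ into
$F$. The second row of $E$ is unchanged, $F$ remains bounded and $F_{11}$ changes
by $o(1)t$. The new first row of $E$ satisfies
\[|E_{11}|=(1+o(1))Kt,\qquad|E_{12}|=(1+o(1))K|u_1|^2+O(1/K).\]
Now \eqref{n1} and \eqref{n2} give $\|D^xED^y\|\lesssim\lambda^z$ and
$\|D^xE\|\asymp\|D^yFD^z\|$. The first column of $D^xED^y$ shows that
\begin{equation}\label{n3}
Kt\lambda^x\lesssim\lambda^{z-y},\qquad|E_{21}|\lambda^{-x}\lesssim\lambda^{z-y}.
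\end{equation}

If $u_2\to0$, then $|E_{12}|\sim K$ and $|F_{11}|\lesssim t$. Using \eqref{n3},
$z\leq x$ and $|y-z|\leq x$, we find
\[K\lambda^x\lesssim\|D^xE\|\asymp\|D^yFD^z\|\lesssim
t\lambda^{y+z}+\lambda^{|y-z|}\lesssim\lambda^{2z-x}/K+\lambda^x\lesssim\lambda^x,\]
which is absurd. If $u_1\to0$, then $|F_{11}|\asymp1$, $|E_{21}|\sim K$ and
$|E_{12}|\lesssim Kt+1/K$. Using \eqref{n3} again, we find
\[\lambda^{y+z}\lesssim\|D^yFD^z\|\asymp\|D^xE\|\lesssim
(Kt+1/K)\lambda^x+K\lambda^{-x}\lesssim\lambda^{z-y}+\lambda^x/K.\]
This is impossible, since $y>0$ and $x\leq y+z$. So for all large $K$ there is no
solution.
\end{proof}

The construction also shows that dominance is the exact condition for completely
invertible coefficients when there are at most three runs. Indeed, two runs of
equal weight give $s=0$. If there are three runs and none is dominant, take
identity coefficients within each run, which reduces to $k=3$ with alternating
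signs. Before the factors $J^{\pm1}$ are absorbed, the two coefficients used above
are
\[\begin{pmatrix}1/K&0\\0&K\end{pmatrix}\qquad\text{and}\qquad
-\begin{pmatrix}1&0\\1&1\end{pmatrix},\]
or their adjoints, and these are completely invertible.

\begin{thebibliography}{10}

\bibitem{AH} S. N. Armstrong and C. J. Hillar, {\it Solvability of symmetric word
equations in positive definite letters}, J. London Math. Soc. (2) {\bf 76} (2007),
777--796.

\bibitem{vdD} L. van den Dries, {\it Tame Topology and O-minimal Structures},
Cambridge University Press, 1998.

\bibitem{GR} M. Gerstenhaber and O. S. Rothaus, {\it The solution of sets of
equations in groups}, Proc. Nat. Acad. Sci. U.S.A. {\bf 48} (1962), 1531--1533.

\bibitem{HJ} C. J. Hillar and C. R. Johnson, {\it Symmetric word equations in two
positive definite letters}, Proc. Amer. Math. Soc. {\bf 132} (2004), 945--953.

\bibitem{HJ2} R. A. Horn and C. R. Johnson, {\it Topics in Matrix Analysis},
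Cambridge University Press, 1991.

\bibitem{JH} C. R. Johnson and C. J. Hillar, {\it Eigenvalues of words in two
positive definite letters}, SIAM J. Matrix Anal. Appl. {\bf 23} (2002), 916--928.

\bibitem{LL} J. Lawson and Y. Lim, {\it Solving symmetric matrix word equations via
symmetric space machinery}, Linear Algebra Appl. {\bf 414} (2006), 560--569.

\bibitem{Lim} Y. Lim, {\it Symmetric operator word equations}, RIMS
K\^oky\^uroku {\bf 1535}, Kyoto University.

\bibitem{Milnor} J. Milnor, {\it Topology from the Differentiable Viewpoint},
University Press of Virginia, 1965.

\bibitem{Wilkie} A. J. Wilkie, {\it Model completeness results for expansions of
the ordered field of real numbers by restricted Pfaffian functions and the
exponential function}, J. Amer. Math. Soc. {\bf 9} (1996), 1051--1094.

\end{thebibliography}

\end{document}
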